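\documentclass[11pt]{article}

\usepackage{latexsym,amssymb,amsmath,amsfonts,theorem,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\X{\mathbb{X}}
\def\Fc{{\cal F}}
\def\Uc{{\cal U}}
\def\eps{\varepsilon}
\def\ep{\hbox{ }\hfill$\Box$}

\begin{document}

\title{\small{\textbf{THE FUNCTIONAL IT\^O FORMULA VIA REGULARIZATION\\
AS AN ORDINARY IT\^O FORMULA FOR ONE RANDOM FUNCTION}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Cosso and Russo established a functional It\^o formula for the
window process of a continuous process with finite quadratic variation.
This note has two aims.
1) To show that their formula is the ordinary It\^o formula for a single
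random $C^{1,2}$ function of two real variables. The reason is that every
window of a trajectory is a shift of its last window.
2) To obtain in this way a short and self-contained proof, under the
original assumptions, which covers time-dependent functionals and gives
the forward integral as a ucp limit.

\vspace{4mm}

\noindent {\bf Keywords:} functional It\^o calculus; calculus via
regularization; window process; horizontal derivative; forward integral.

\vspace{4mm}

\noindent {\bf AMS 2010 subject classifications:} 60H05; 60H30.
\end{abstract}

\section{Introduction}

Functional It\^o calculus, due to Dupire \cite{dupire} and to Cont and
Fourni\'e \cite{CF10,CF13}, expands a functional of the history of a
process by means of a horizontal and a vertical derivative. Cosso and Russo
\cite{CR14,CR15} built a version of it within the calculus via
regularization of Russo and Vallois \cite{RV93,RV95}. Their central result
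is a functional It\^o formula valid for every continuous process $X$ with
finite quadratic variation. It is Theorem 2.25 of \cite{CR15}. Its
time-dependent form, on which their study of path-dependent equations
relies, is Theorem 2.29, whose proof is omitted there.

\vspace{1mm}

\noindent We pursue two aims.
\begin{enumerate}
\item To reduce both theorems to a statement about functions of two real
variables.
\item To prove that statement directly, so that the whole argument uses
nothing beyond one-variable calculus and the definition of the quadratic
variation.
\end{enumerate}

The reduction goes as follows. Write the functional as
$\tilde u(\gamma,a)$, where $\gamma$ is the past and $a$ is the present
value. Let $\gamma_t$ be the past of $X$ seen from time $t$, and put
\[
f(t,a) \ := \ \tilde u(\gamma_t,a).
\]
The vertical derivatives are the derivatives of $f$ in $a$. Shifting
$\gamma_t$ amounts to going back in time, so the horizontal derivative is
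the left derivative of $f$ in $t$. Finally, all the paths $\gamma_t$ are
shifts of $\gamma_T$. The continuity assumption that \cite{CR15} makes on
the horizontal derivative, applied to this one path, therefore says that
the left derivative is continuous in $(t,a)$. Hence $f$ is of class
$C^{1,2}$, however rough $X$ may be, and the functional It\^o formula is
It\^o's formula for $f(t,X_t)$. The function $f$ is random, but this costs
nothing, since no adaptedness is needed in the calculus via regularization.

Let us situate this argument in the literature. The closest work is the
proof in \cite{CR14,CR15}, with which we compare ours in subsection
\ref{SubS:Comparison}. It\^o's formula for finite quadratic variation
processes goes back to F\"ollmer \cite{follmer} and, in regularized form, to
\cite{RV95}; see also \cite{RV07}. Its version for a random function,
Proposition \ref{P:Ito} below, is the easy case of the It\^o--Wentzell
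formula, in which the field has no martingale part. Formulae of that type
via regularization are studied in \cite{FR02,CoR07}. We claim no novelty
for Proposition \ref{P:Ito} or for the two lemmas before it, and we prove
them so that no work is left to a citation. Our contribution is the
reduction, which we have not seen elsewhere, and the short proof that
results.

Other proofs of functional It\^o formulae concern other classes of
functionals. Those in \cite{LSS13,CR22,BLT22} use Dupire's horizontal
derivative, which prolongs the path forward by a constant. Those in
\cite{MT19,HV26} use derivatives along other prolongations, and the one in
\cite{DGR14} uses Fr\'echet derivatives. Our reduction depends on the fact
that the derivative of \cite{CR15} goes backward along the path itself.

The note is arranged as follows. Subsection \ref{SubS:Background} contains
the finite dimensional part. We recall the functional derivatives in
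subsection \ref{SubS:Derivatives} and prove the two theorems in subsection
\ref{SubS:Ito}. Subsection \ref{SubS:Comparison} compares the two proofs
and discusses the assumptions.

\section{Functional It\^o calculus: reduction to two real variables}

\subsection{Background: It\^o's formula for a random function}
\label{SubS:Background}

Let $(\Omega,\Fc,\P)$ be a probability space and $T\in\,]0,\infty[$. A real
continuous process $Y$ indexed by $[0,T]$ is always prolonged by $Y_0$ to
the left of $0$ and by $Y_T$ to the right of $T$. We write
\[
\|Y\|_\infty := \sup_t|Y_t|, \qquad\qquad
w_Y(\delta) := \sup_{|t-s|\leq\delta}|Y_t-Y_s|.
\]
Convergence \textbf{ucp} means that the supremum over $[0,T]$ of the
absolute difference tends to zero in probability.

\begin{Definition}
Let $X$ and $Y$ be real continuous processes.\\
\textup{(i)} $X$ has \textbf{finite quadratic variation} if there is a
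continuous process $[X]$ such that, for each $t\in[0,T]$,
\[
Q^\eps_t \ := \ \frac1\eps\int_0^t(X_{s+\eps}-X_s)^2ds
\ \longrightarrow \ [X]_t \qquad \text{in probability, as }\eps\to0^+.
\]
\textup{(ii)} The \textbf{forward integral} $\int_0^\cdot Y_sd^-X_s$, when
it exists, is the continuous process which is, for each $t\in[0,T]$, the
limit in probability of $\frac1\eps\int_0^tY_s(X_{s+\eps}-X_s)ds$.
\end{Definition}

From now on $X$ is a real continuous process with finite quadratic
variation. Each $Q^\eps$ is nondecreasing and starts from $0$. After
discarding a null set, the same is true of $[X]$.

We need two standard facts. The first is in \cite[Chapter 2, Corollary
1.2]{pazy83}, for right derivatives. The second is a form of Helly's
theorem, and takes the place of the appeal to \cite[Proposition 1.2]{RV95}
made in \cite{CR15}.

\begin{Lemma}
\label{L:Left}
Let $g,h\colon[0,T]\to\R$ be continuous, and suppose that $g$ has left
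derivative $h(t)$ at every $t\in\,]0,T]$. Then $g$ is of class $C^1$ and
$g'=h$.
\end{Lemma}
\textbf{Proof.}
Subtracting $\int_0^\cdot h(r)dr$ from $g$, we may take $h=0$. For
$\delta>0$ the function $r\mapsto g(r)+\delta r$ has positive left
derivative, so its minimum over $[0,t]$ is attained at $0$. Letting
$\delta\to0^+$ gives $g(t)\geq g(0)$. The same applies to $-g$, so $g$ is
constant.
\ep

\begin{Lemma}
\label{L:Helly}
For every real continuous process $G$, we have
$\int_0^\cdot G\,dQ^\eps\to\int_0^\cdot G\,d[X]$ ucp as $\eps\to0^+$.
\end{Lemma}
\textbf{Proof.}
Cut $[0,T]$ into $n$ cells of length $\delta=T/n$, and let
$m_\eps:=\max_{0\leq k\leq n}|Q^\eps_{k\delta}-[X]_{k\delta}|$. The
increments of $Q^\eps$ and $[X]$ over a whole cell differ by at most
$2m_\eps$. Over part of a cell they both lie in
$[0,w_{[X]}(\delta)+2m_\eps]$, by monotonicity. Replacing $G$ on each cell
by its value at the left endpoint, we obtain
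\[
\sup_{t\leq T}\bigg|\int_0^tG\,dQ^\eps-\int_0^tG\,d[X]\bigg|
\ \leq \ w_G(\delta)\big(2[X]_T+m_\eps\big)
+\|G\|_\infty\big(2n\,m_\eps+w_{[X]}(\delta)\big).
\]
For fixed $n$, the terms containing $m_\eps$ tend to zero in probability as
$\eps\to0^+$. The other terms do not depend on $\eps$, and tend to zero
a.s.\ as $n\to\infty$.
\ep

\vspace{3mm}

By a \textbf{random $C^{1,2}$ function} we mean a family of random variables
$f(t,a)$, $(t,a)\in[0,T]\times\R$, such that, for every $\omega$, the
functions $f$, $\partial_tf$, $\partial_af$, $\partial^2_{aa}f$ exist and
are continuous on $[0,T]\times\R$. It may depend on $X$ in any way.

\begin{Proposition}
\label{P:Ito}
Let $f$ be a random $C^{1,2}$ function. Then the forward integral below
exists as a ucp limit and, $\P$-a.s., for all $t\in[0,T]$,
\begin{align*}
f(t,X_t) \ &= \ f(0,X_0)+\int_0^t\partial_tf(s,X_s)ds
+\int_0^t\partial_af(s,X_s)d^-X_s\\
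&\quad \ +\frac12\int_0^t\partial^2_{aa}f(s,X_s)d[X]_s.
\end{align*}
\end{Proposition}
\textbf{Proof.}
Introduce the continuous processes
\[
Z_s:=f(s,X_s)-\int_0^s\partial_tf(r,X_r)dr, \qquad
V_s:=\partial_af(s,X_s), \qquad G_s:=\partial^2_{aa}f(s,X_s).
\]
Let $\rho(\eps)$ be the supremum of $|g(r,X_p)-g(r,X_q)|$ over
$g\in\{\partial_tf,\partial^2_{aa}f\}$ and $r,p,q\in[0,T]$ with
$|p-q|\leq\eps$. By uniform continuity on $[0,T]^2$, $\rho(\eps)\to0$ for
every $\omega$.

Fix $s\in[0,T]$, and put $s':=(s+\eps)\wedge T$ and
$\Delta:=X_{s+\eps}-X_s=X_{s'}-X_s$. Taylor's formula for $f(s,\cdot)$ gives
\[
Z_{s+\eps}-Z_s \ = \
\int_s^{s'}\big(\partial_tf(r,X_{s'})-\partial_tf(r,X_r)\big)dr
+V_s\Delta+\frac12\partial^2_{aa}f(s,X_p)\Delta^2
\]
for some $p\in[s,s']$, because $X$ takes on $[s,s']$ every value between
$X_s$ and $X_{s'}$. Hence
\begin{equation}
\label{E:Local}
\Big|Z_{s+\eps}-Z_s-V_s\Delta-\frac12G_s\Delta^2\Big|
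\ \leq \ \rho(\eps)\big(\eps+\Delta^2\big).
\end{equation}
Divide by $\eps$ and integrate in $s$ over $[0,t]$. The quantity
$\frac1\eps\int_0^t(Z_{s+\eps}-Z_s)ds=\frac1\eps\int_0^\eps(Z_{t+r}-Z_r)dr$
is within $2w_Z(\eps)$ of $Z_t-Z_0$. Therefore
\[
\sup_{t\leq T}\bigg|Z_t-Z_0-\int_0^tV_s\frac{X_{s+\eps}-X_s}{\eps}ds
-\frac12\int_0^tG\,dQ^\eps\bigg|
\ \leq \ 2w_Z(\eps)+\rho(\eps)\big(T+Q^\eps_T\big).
\]
The right-hand side tends to zero in probability. By Lemma \ref{L:Helly},
the integral containing $V$ thus converges ucp to the continuous process
$Z-Z_0-\frac12\int_0^\cdot G\,d[X]$, which is the assertion.
\ep

\subsection{The space $\mathscr C([-T,0])$ and the functional derivatives}
\label{SubS:Derivatives}

The definitions in this subsection are those of \cite{CR15}. The
\textbf{window process} of $X$ is the $C([-T,0])$-valued process given by
$\X_t(x):=X_{t+x}$, $x\in[-T,0]$.

Let $\mathscr C([-T,0[)$ be the space of bounded continuous functions on
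$[-T,0[$. Let $\mathscr C([-T,0])$ be the space of functions on $[-T,0]$
whose restriction to $[-T,0[$ belongs to $\mathscr C([-T,0[)$. We identify
$\eta\in\mathscr C([-T,0])$ with the pair
$(\gamma,a)=(\eta_{|[-T,0[},\eta(0))$ formed by its past and its present.
Accordingly, a functional $u$ on $\mathscr C([-T,0])$ is also written
$u(\eta)=\tilde u(\gamma,a)$.

The space $\mathscr C([-T,0])$ carries an inductive topology, in which a
sequence converges when it is uniformly bounded, converges uniformly on
compact subsets of $[-T,0[$, and converges at $0$. The subspace $C([-T,0])$
is dense. The only property of this topology that enters our proofs is
that uniformly convergent sequences converge in it.

For $\gamma\in\mathscr C([-T,0[)$ and $\eps\geq0$, the shifted path
$\gamma(\cdot-\eps)\in\mathscr C([-T,0[)$ is
\begin{equation}
\label{E:Shift}
\gamma(\cdot-\eps)\colon \ x \ \longmapsto \
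\gamma\big((x-\eps)\vee(-T)\big).
\end{equation}
In other words, $\gamma$ is prolonged by a constant to the left of $-T$.
This keeps the shifted path continuous, and it is the convention used in
the proof of \cite[Theorem 2.25]{CR15}.

\begin{Definition}
The \textbf{horizontal} and \textbf{vertical derivatives} of $u$ at
$\eta=(\gamma,a)$ are, whenever they exist,
\begin{gather*}
D^Hu(\eta) \ = \ D^H\tilde u(\gamma,a) \ := \ \lim_{\eps\to0^+}
\frac{\tilde u(\gamma,a)-\tilde u(\gamma(\cdot-\eps),a)}{\eps},\\
D^Vu(\eta) \ := \ \partial_a\tilde u(\gamma,a), \qquad\qquad
D^{VV}u(\eta) \ := \ \partial^2_{aa}\tilde u(\gamma,a).
\end{gather*}
\end{Definition}

\begin{Definition}
\label{D:C12}
A functional $\Uc\colon C([-T,0])\to\R$ belongs to
$C^{1,2}(\textup{past}\times\textup{present})$ if it has an extension $u$
to $\mathscr C([-T,0])$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $u$, $D^Vu$ and $D^{VV}u$ are defined everywhere and
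continuous.
\item[\textup{(ii)}] $D^Hu$ is defined everywhere and, for each fixed
$\gamma\in\mathscr C([-T,0[)$, the function
$(\eps,a)\mapsto D^H\tilde u(\gamma(\cdot-\eps),a)$ is continuous on
$[0,\infty[\,\times\R$.
\end{enumerate}
The extension is unique by density, and the derivatives of $\Uc$ are by
definition those of $u$.
\end{Definition}

\subsection{Freezing the trajectory and the functional It\^o formula}
\label{SubS:Ito}

Let $\gamma_t:=\X_{t|[-T,0[}$, so that $\X_t=(\gamma_t,X_t)$. Since $X$ is
uniformly continuous, $t\mapsto\gamma_t$ is continuous for the supremum
norm. The proof rests on the identity
\begin{equation}
\label{E:Orbit}
\gamma_t(\cdot-r) \ = \ \gamma_{t-r}, \qquad 0\leq r\leq t\leq T.
\end{equation}
To check it, evaluate both sides at $x\in[-T,0[$. If $x-r\geq-T$, both
equal $X_{t-r+x}$. Otherwise $t-r+x<t-T\leq0$, and both equal $X_0$.

\begin{Theorem}
\label{T:Ito}
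Let $X$ be a real continuous process with finite quadratic variation, and
let $\Uc\in C^{1,2}(\textup{past}\times\textup{present})$. Then the forward
integral below exists as a ucp limit and, $\P$-a.s., for all $t\in[0,T]$,
\begin{align*}
\Uc(\X_t) \ &= \ \Uc(\X_0)+\int_0^tD^H\Uc(\X_s)ds
+\int_0^tD^V\Uc(\X_s)d^-X_s\\
&\quad \ +\frac12\int_0^tD^{VV}\Uc(\X_s)d[X]_s.
\end{align*}
\end{Theorem}
\textbf{Proof.}
Put $f(t,a):=\tilde u(\gamma_t,a)$. Each $f(t,a)$ is a random variable,
being a continuous function of $\X_t$ for the supremum norm. Fix $\omega$.
By Definition \ref{D:C12}(i), the functions $f$, $\partial_af$ and
$\partial^2_{aa}f$ are continuous on $[0,T]\times\R$. By \eqref{E:Orbit},
the left derivative of $f(\cdot,a)$ at $t\in\,]0,T]$ is
\[
\lim_{r\to0^+}\frac{\tilde u(\gamma_t,a)-\tilde u(\gamma_t(\cdot-r),a)}{r}
\ = \ D^H\tilde u(\gamma_t,a)
\ = \ D^H\tilde u\big(\gamma_T(\cdot-(T-t)),a\big).
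\]
The last expression is continuous on $[0,T]\times\R$, by Definition
\ref{D:C12}(ii) for the single path $\gamma_T$. By Lemma \ref{L:Left} it
equals $\partial_tf$, so $f$ is a random $C^{1,2}$ function. At the point
$(s,X_s)$, the functions $f$, $\partial_tf$, $\partial_af$,
$\partial^2_{aa}f$ take the values of $\Uc$, $D^H\Uc$, $D^V\Uc$,
$D^{VV}\Uc$ at $\X_s$. Proposition \ref{P:Ito} gives the result.
\ep

\vspace{3mm}

We turn to functionals that also depend on time. Their horizontal and
vertical derivatives are taken with $t$ fixed. The class considered in
\cite{CR15} is the following.

\begin{Definition}
\label{D:C12Time}
A functional $\Uc\colon[0,T]\times C([-T,0])\to\R$ belongs to
$C^{1,2}(([0,T]\times\textup{past})\times\textup{present})$ if it has an
extension $u$ to $[0,T]\times\mathscr C([-T,0])$ with the following
properties.
\begin{enumerate}
\item[\textup{(i)}] $u$, $\partial_tu$, $D^Vu$ and $D^{VV}u$ are defined
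everywhere and continuous.
\item[\textup{(ii)}] $D^Hu$ is defined everywhere and, for each fixed
$\gamma\in\mathscr C([-T,0[)$, the function
$(t,\eps,a)\mapsto D^H\tilde u(t,\gamma(\cdot-\eps),a)$ is continuous on
$[0,T]\times[0,\infty[\,\times\R$.
\end{enumerate}
\end{Definition}

\begin{Theorem}
\label{T:ItoTime}
Let $X$ be a real continuous process with finite quadratic variation, and
let $\Uc\in C^{1,2}(([0,T]\times\textup{past})\times\textup{present})$.
Then the forward integral below exists as a ucp limit and, $\P$-a.s., for
all $t\in[0,T]$,
\begin{align*}
\Uc(t,\X_t) \ &= \ \Uc(0,\X_0)
+\int_0^t\big(\partial_t\Uc+D^H\Uc\big)(s,\X_s)ds
+\int_0^tD^V\Uc(s,\X_s)d^-X_s\\
&\quad \ +\frac12\int_0^tD^{VV}\Uc(s,\X_s)d[X]_s.
\end{align*}
\end{Theorem}
\textbf{Proof.}
Put $f(t,a):=\tilde u(t,\gamma_t,a)$. As before, $f(t,a)$ is a random
variable, and $f$, $\partial_af$, $\partial^2_{aa}f$ are continuous. For
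$0<r\leq t$, identity \eqref{E:Orbit} and the mean value theorem give
\[
\frac{f(t,a)-f(t-r,a)}{r} \ = \
\frac{\tilde u(t,\gamma_t,a)-\tilde u(t,\gamma_t(\cdot-r),a)}{r}
+\partial_t\tilde u(\theta,\gamma_{t-r},a)
\]
for some $\theta\in\,]t-r,t[$. Since $\partial_tu$ is continuous, the left
derivative of $f(\cdot,a)$ at $t$ is
$(D^H\tilde u+\partial_t\tilde u)(t,\gamma_t,a)$. This is continuous on
$[0,T]\times\R$ by Definition \ref{D:C12Time}, again because
$\gamma_t=\gamma_T(\cdot-(T-t))$. We conclude by Lemma \ref{L:Left} and
Proposition \ref{P:Ito}.
\ep

\subsection{Comparison with the original proof}
\label{SubS:Comparison}

Three ingredients above are also in \cite{CR15}: the averaging of
increments of length $\eps$, Taylor's formula in the present value, and the
use of Lemma \ref{L:Left} along the shifts of a path. The function $f$ in
the proof of Theorem \ref{T:Ito} is in fact their auxiliary function
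$(\eps,a)\mapsto\tilde u(\gamma(\cdot-\eps),a)$, for $\gamma=\gamma_T$ and
with time reversed.

In \cite{CR15} that function is used with a different path $\gamma$ at each
time $s$, and the analysis is carried out on path space. The horizontal
part of the increment is translated in time and split into three double
integrals. The vertical part is split into three further terms. Six
separate limits are then needed to identify the forward integral, and one
of them is obtained by adapting an argument of \cite{RV95}.

Choosing $\gamma=\gamma_T$ once and for all removes the path space before
any approximation is made. The time translation and the three double
integrals disappear, and the horizontal and vertical errors are both
controlled by the one inequality \eqref{E:Local}. The joint continuity of
$(s,a)\mapsto D^H\tilde u(\gamma_s,a)$, which is not among the assumptions
and is left implicit in \cite{CR15}, is read off from \eqref{E:Orbit}.
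Dependence on time costs one use of the mean value theorem.

\begin{Remark}
{\rm
The proofs evaluate $\tilde u$ only at uniformly continuous pasts, and use
continuity only for the supremum norm. Both theorems therefore remain true
if $\tilde u$ is given only on such pasts, with Definitions \ref{D:C12} and
\ref{D:C12Time} read in that norm. This admits, for instance,
$\tilde u(\gamma,a)=\int_{-T}^0\gamma(x)dx$, for which
$D^H\tilde u(\gamma,a)=\gamma(0^-)-\gamma(-T)$. That functional lies outside
Definition \ref{D:C12}. Indeed, at $\gamma(x)=\sin\log|x|$ and for
$\eps<T$, its horizontal difference quotient is
$\frac12(\sin\log\eps-\cos\log\eps)-\gamma(-T)$, which has no limit.
\ep
}
\end{Remark}

\begin{Remark}
{\rm
Identity \eqref{E:Orbit} uses the convention of \cite{CR15} that $X$ is
constant before time $0$. The theorems themselves need it. For
$\Uc(\eta)=\eta(-T)$ all three derivatives vanish, by \eqref{E:Shift},
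whereas $\Uc(\X_t)=X_{t-T}$. So the formula would fail for a process
started from a nonconstant history.
\ep
}
\end{Remark}

\end{document}
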